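\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf Non-vanishing of real cycles and lower bounds for oscillating integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{Abstract}

\noindent Let $f$ be a real analytic function and $A$ a semi-analytic chain, both with arbitrary singularities. We prove that the integrals $\int_A e^{i\tau f}\varphi$ all decrease rapidly if and only if $-df$ avoids the wave front set of $A$, completed by the zero section. If $f$ vanishes to order $e$ on $A$, their asymptotic expansions contain at least $(e-1)/2$ series of terms. In particular Barlet's map $A\mapsto\Gamma(A)$ is injective when $e>3$. At a critical point of a $C^\infty$ function on $\R^n$ with {\L}ojasiewicz exponent $\mathcal L$, we prove that the oscillation index is at least $-\frac{n-1}{2}-\frac1{\mathcal L+1}$. A singular index less than $\frac12$ is always one of Arnold's numbers $\frac12-\frac1h$.

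\head{R\'esum\'e}

\noindent Pour une phase analytique r\'eelle et une cha\^ine semi-analytique quelconques, nous caract\'erisons par le front d'onde la d\'ecroissance rapide des int\'egrales oscillantes et nous minorons le nombre de s\'eries de leurs d\'eveloppements. Pour une phase $C^\infty$, nous minorons l'indice d'oscillation au moyen de l'exposant de {\L}ojasiewicz. Les seuls indices singuliers inf\'erieurs \`a $\frac12$ sont ceux des singularit\'es simples.

\head{Contents}
\begin{itemize}
\item {\bf 1. Introduction.}
\item {\bf 2. Mellin transform in two variables.}
\item {\bf 3. The case of rapid decrease.}
\item {\bf 4. The number of series of poles.}
\item {\bf 5. The case of an isolated zero.}
\item {\bf 6. The case of a smooth phase.}
\item {\bf 7. Annex.}
\item {\bf References.}
\end{itemize}

\section{Introduction}

This paper continues the study of real cycles begun by Malgrange [M.74] and carried to singular ambient spaces by Barlet [B.03]. Barlet attaches a cycle $\Gamma(A)$ in the complex Milnor fibre to each combination $A$ of components of $X_\R-f^{-1}(0)$. He shows that its spectral decomposition determines the types of terms in the expansion of
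$$I_\varphi(\tau)=\int_A e^{i\tau f}\varphi,\qquad\tau\to+\infty .$$
To obtain a term in this way, one must know that the cycle is not zero. The main general result of this kind is Jeddi's proof [J.02] of Palamodov's conjecture [P.86]: if $A=\R^n$ and the analytic function $f$ has a critical point, some $I_\varphi$ is not rapidly decreasing. We ask when the expansion is trivial, how many terms it must contain, and how early the first one comes.

A reader interested only in $\R^n$ may turn to Theorem 3 and its corollary. Theorems 1 and 2 concern arbitrary chains and need no hypothesis of isolated singularity. The results are as follows.

\begin{itemize}
\item Theorem 1 gives a necessary and sufficient condition, in terms of the wave front set of $A$, for all the $I_\varphi$ to decrease rapidly. Jeddi's theorem is the case $A=\R^n$.
\item Theorem 2 shows that if $|f|\le C|x|^e$ on $A$, the expansions contain at least $(e-1)/2$ series, counted with their logarithms. This is a real counterpart of A'Campo's theorem that the iterates of the monodromy below the multiplicity have Lefschetz number zero [AC.75].
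\item Theorem 3 shows that at a critical point of a $C^\infty$ function the $I_\varphi$ cannot all decrease faster than $\tau^{-\frac{n-1}2-\frac1{\mathcal L+1}}$. Here $\mathcal L\in[1,\infty]$ is the {\L}ojasiewicz exponent of the gradient. Equality holds for every singularity $A_k$.
\end{itemize}

Lower bounds for $I_\varphi$ usually come from volumes of sublevel sets or from Newton polyhedra [V.76], [AGV]. These methods do not in general reach decay faster than $\tau^{-1}$, where the expected leading coefficient can vanish; see also [KS.25]. Nor can one deform to a simpler critical point, since the real index is not semicontinuous [V.76].

Arnold found that a simple singularity with Coxeter number $h$ has singular index $\frac12-\frac1h$. He suggested that all other critical points have index at least $\frac12$ ([Ar.73], [Ar.74]). Theorem 3 proves that his list contains all the values below $\frac12$, and that the conjecture holds when $\mathcal L=\infty$. We do not prove the whole conjecture: a non-simple critical point with $\mathcal L<\infty$ might still take one of the values on the list.

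The main device is to insert a power $q^\mu$ of a positive quadratic form in the Mellin transform. If there are too few poles at the integer values of $\mu$, a certain residue has too many zeros for Carlson's theorem. The other tools are resolution of singularities, Ehrenpreis' cut-off functions, Malgrange's representation by vanishing cycles and Varchenko's Hodge structure. The use of Gaussian amplitudes in Section 3 is familiar from hyperfunctions with real analytic parameters [K.88]. Theorem 1 is close in spirit to Andronikof's equality of the smooth and analytic wave front sets of regular holonomic distributions [An.92].

\section{Mellin transform in two variables}

A \emph{chain} is a finite sum $A=\sum a_\iota A_\iota$, with $a_\iota\in\C^*$, of disjoint oriented semi-analytic submanifolds of dimension $n\ge1$ near $0\in\R^N$. It defines a current $[A]$ with measure coefficients and with support $\bar A$. Test forms are smooth compactly supported $n$-forms on $\R^N$.

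Let $F$ be a complex valued analytic function with $F(0)=0$. We assume that $\im F\ge0$ on $A$ and that $F\ne0$ almost everywhere on $A$. We define $F^\lambda$ by taking $\arg F\in[0,\pi]$. For a real function $f$ this gives $(f+i0)^\lambda$.

Fix a small closed ball $B$ centred at $0$. For a holomorphic $n$-form $\omega$, let $\|\omega\|$ be the supremum of its coefficients on the complex ball of twice the radius. Choose functions $0\le\chi_L\le1$, for $L\ge1$, supported in $B$ and equal to $1$ on $\frac12B$, such that
\begin{equation}\label{ehr}
|\partial^\gamma\chi_L|\le (CL)^{|\gamma|}\qquad\text{for }|\gamma|\le nL .
\end{equation}
Such cut-offs and partitions of unity exist, and the bound is stable under products and analytic substitutions ([H\"o], Theorem 1.4.2 and \S8.4). For a positive definite quadratic form $q$, put
$$Z_L(\lambda,\mu)=\int_AF^\lambda q^\mu\,\chi_L\,\omega .$$

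We resolve an analytic set of dimension $n$ containing $A$, and principalize the equations of the $A_\iota$ and the ideals $(\re F,\im F)$ and $(x_1,\dots,x_N)$ [H.64]. Then $A$ is the proper image of a chain which is locally a combination of coordinate orthants. On each orthant $\{y\ge0\}$ we have
$$F=y^ae^{u(y)},\qquad q=y^be^{v(y)},$$
where $u,v$ are analytic, $v$ is real and $\im u=\arg F$. Let $\mathcal P$ be the finite set of pairs $(a_i,b_i)\neq(0,0)$ which occur above $B$. Since $F(0)=0$, we have $a>0$ for all $(a,b)\in\mathcal P$.

\head{Lemma 1.} {\it For each test form $\varphi$ supported in $B$, the function $\int_AF^\lambda q^\mu\varphi$ is meromorphic on $\C^2$, with poles among the lines
\begin{equation}\label{lines}
a\lambda+b\mu+k=0,\qquad (a,b)\in\mathcal P,\ k\in\Z_{>0}.
\end{equation}
There is $C_0$ with the following property. If $|\re\lambda|+|\re\mu|\le L/C_0$ and $(\lambda,\mu)$ is at distance at least $\delta$ from these lines, then
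\begin{equation}\label{bound}
|Z_L(\lambda,\mu)|\le C_\delta^L\Big(1+\frac{|\lambda|+|\mu|}{L}\Big)^{nL}\,\|\omega\|\,\sup_Ae^{-\im\lambda\,\arg F}.
\end{equation}}

\head{Proof.} Use a partition of unity satisfying (\ref{ehr}). We obtain finitely many integrals
$$\int_{y\ge0}y^{z-1}e^{\lambda u+\mu v}\,c\,\psi\,dy,\qquad z_i=a_i\lambda+b_i\mu+1 .$$
For $Z_L$, the function $\psi$ satisfies (\ref{ehr}) and $c$ is holomorphic, with $|c|\le C\|\omega\|$ on a fixed complex neighbourhood. Integrating by parts $L$ times in each variable gives
$$\pm\prod_i\frac1{z_i(z_i+1)\cdots(z_i+L-1)}\int_{y\ge0}y^{z+L-1}\,\partial_1^L\cdots\partial_n^L\big(e^{\lambda u+\mu v}c\,\psi\big)\,dy .$$
This proves the continuation. Each denominator has modulus at least $c_\delta\,2^{-L}(L-1)!$.

Put $\rho=1+(|\lambda|+|\mu|)/L$. On a polydisc whose radius is a small multiple of $1/\rho$, the exponent $\lambda u+\mu v$ varies by $O(L)$. By Cauchy's inequalities and Leibniz' rule, the last integral is at most $C^L(L\rho)^{nL}\|\omega\|\sup_Ae^{-\im\lambda\arg F}$. This gives (\ref{bound}). \hfill$\blacksquare$

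\medskip
The proof also shows that the current $\int_AF^\lambda\Box$ has finite order in each right half-plane. Its poles are negative rationals of order at most $n$, and they lie in finitely many classes modulo $\Z$.

For $r\in\Q/\Z$, let $k(r)$ be the largest order of a pole in the class $r$, for test forms supported in a neighbourhood $U$ of $0$. We take $U$ so small that these integers are minimal, and we take $B\subset U$. The \emph{number of series} is
$$\nu(A,F)=\sum_{r\in\Q/\Z}k(r).$$

For real $F$, and for the phases of Section 5, $I_\varphi$ has an asymptotic expansion in the functions $\tau^{-\alpha}(\log\tau)^k$ ([JQ.70], [M.74], [AGV]). For small negative $\re\lambda$,
$$\int_0^\infty I_\varphi(\tau)\,\tau^{-\lambda-1}d\tau=\Gamma(-\lambda)\,e^{-i\pi\lambda/2}\int_AF^\lambda\varphi .$$
So a pole of order $k$ at $-\alpha$ corresponds to a term $\tau^{-\alpha}(\log\tau)^{k-1}$. We then call $\alpha$ an \emph{exponent}.

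\section{The case of rapid decrease}

Let $WF[A]$ be the union of the $C^\infty$ wave front sets of the coefficients of $[A]$, and put
$$\Sigma(A)=WF[A]\,\cup\,(\bar A\times\{0\})\ \subset\ T^*\R^N .$$

\head{Theorem 1.} {\it Let $A$ be a chain and $f$ a real analytic function with $f(0)=0$. The following are equivalent.
\begin{itemize}
\item[(i)] For all test forms $\varphi$ supported in some neighbourhood of $0$, $I_\varphi(\tau)$ decreases rapidly as $\tau\to+\infty$.
\item[(ii)] $(0,-df(0))\notin\Sigma(A)$.
\end{itemize}}

\head{Remarks.}
\begin{itemize}
\item[1)] For linear $f$, the theorem says that the wave front set of a chain can be tested on one ray instead of an open cone. This is false for general distributions. The function $e^{-1/x^2}\mathbf 1_{\{y>x^2\}}$ and the direction $dy$ give a counterexample.
\item[2)] Condition (ii) cannot be replaced by the absence of stratified critical points. Let $A$ be the image of $\R\times S^2$ under $(s,\theta)\mapsto(s,s\theta)$, and let $f$ be the first coordinate. Then all the $I_\varphi$ decrease rapidly.
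\end{itemize}

\head{Corollary.} {\it Let $\pi:\R^N\to\R^M$ be analytic. Suppose that $\eta\ne0$ and $(x,{}^td\pi(x)\eta)\in\Sigma(A)$. Then $(\pi(x),\eta)$ lies in the closure of the union of the wave front sets of the measures $\pi_*(\varphi\wedge[A])$. Thus the usual upper bound for the wave front set of a direct image is exact when the amplitude varies.}

\head{Proof of Theorem 1.} We use two standard facts about the semiclassical wave front set, with parameter $1/\tau$ ([Ma.02]; [Z.12], \S8.4 and Chapter 13).

First, the semiclassical wave front set of $e^{i\tau f}[A]$ is the translate of $\Sigma(A)$ by $df$. This gives (ii) $\Rightarrow$ (i). Second, it omits $(0,0)$ provided that, for some $\varepsilon>0$, the integrals $\int_Ae^{i\tau f}\chi_1\omega$ with
\begin{equation}\label{gauss}
\omega=\exp\big(-i\tau\,\xi\cdot z-\varepsilon\tau\,(z-x_0)^2\big)\,dz_I
\end{equation}
decrease rapidly, uniformly for real $x_0,\xi$ with $|x_0|,|\xi|\le\varepsilon$. We show that (i) implies this decrease.

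By (i), $f$ does not vanish on an open piece of $A$ near $0$, and $\int_Af^\lambda\Box$ is entire near $0$. Let $0<\eta\le\frac12$ and $\ell\ge3$, and put $K(t)=(1-it/\eta)^{-2\ell}$. For real $s$ with $|s|\le\eta$, write
$$K(f-s)=(1+is/\eta)^{-2\ell}(1+w)^{-2\ell},\qquad w=\frac{-if}{\eta+is}.$$
Since $|\arg w|\le3\pi/4$, we have for small $c>0$
$$(1+w)^{-2\ell}=\frac1{2\pi i}\int_{\re\lambda=-c}\frac{\Gamma(-\lambda)\Gamma(2\ell+\lambda)}{\Gamma(2\ell)}\,w^\lambda\,d\lambda .$$
Integrate this against $\chi_L\omega$ over $A$, where $L=\lceil2C_0\ell\rceil$ and $\omega$ is any holomorphic form. As $Z_L(\lambda,0)$ is entire, we may move the contour to $\re\lambda=-\ell'$. Here $\ell'\in[\ell,\ell+1]$ is chosen at a fixed distance from the lines (\ref{lines}).

Put $y=\im\lambda$. By Stirling's formula the quotient of Gamma functions is at most $C^\ell(1+|y|/\ell)^{2\ell}e^{-\pi|y|}$. By (\ref{bound}),
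$$\Big|\int_Aw^\lambda\chi_L\omega\Big|\le(C\eta)^\ell(1+|y|/\ell)^{C\ell}e^{3\pi|y|/4}\|\omega\| .$$
Hence, with $C_1$ independent of $\eta$ and $\ell$,
\begin{equation}\label{key}
\Big|\int_AK(f-s)\,\chi_L\,\omega\Big|\le(C_1\eta)^\ell\,\|\omega\|\qquad(|s|\le\eta).
\end{equation}
Fix $\eta$ with $C_1\eta\le\frac12$, and put $\ell=\eta\tau/2$. Fourier inversion gives
$$\int_\R K(t-s)e^{i\tau s}ds=\kappa\, e^{i\tau t},\qquad\kappa=\frac{2\pi\eta\,(2\ell)^{2\ell-1}e^{-2\ell}}{\Gamma(2\ell)}\asymp\tau^{-1/2}.$$
We have $|K(t)|=(1+t^2/\eta^2)^{-\ell}$. So the part $|s|\le\eta$ of this integral is bounded for all real $t$, and it equals $\kappa e^{i\tau t}+O(e^{-c\tau})$ for $|t|\le\eta/2$.

Now let $\omega$ be given by (\ref{gauss}), and choose a ball $B'\subset\frac12B$ centred at $0$ on which $|f|\le\eta/2$. For small $\varepsilon$ we have $\|\omega\|\le e^{C\varepsilon\tau}\le2^{\ell/2}$. At real points $\omega$ is bounded by $1$, and outside $B'$ it is exponentially small.

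Multiply the integral in (\ref{key}) by $e^{i\tau s}$ and integrate over $|s|\le\eta$. It follows that $\int_Ae^{i\tau f}\chi_1\omega$ is exponentially small, uniformly in $x_0$ and $\xi$. \hfill$\blacksquare$

\head{Proof of the Corollary.} Otherwise, for all $\varphi$ supported near $x$, the Fourier transform of $\pi_*(\varphi\wedge[A])$ decreases rapidly along $\R_+\eta$. This contradicts Theorem 1 at the point $x$, for the phase $-\eta\cdot(\pi-\pi(x))$. \hfill$\blacksquare$

\section{The number of series of poles}

\head{Theorem 2.} {\it Let $A$ be a chain with $0\in\bar A$. Let $f$ be a real analytic function, non-zero almost everywhere on $A$, such that $|f|\le C|x|^e$ on $A$ for some $e>0$. Then
$$\nu(A,f)\ \ge\ \frac{e-1}2 .$$
If $f$ has constant sign on $A$, then $\nu(A,f)\ge e/2$.}

\head{Remark.} Both bounds are attained. For $f=|x|^{2k}$ on $\R^n$ the exponents are the numbers $(n+2j)/2k$, so $\nu=k$. For $f=x(y^2+z^2)$ on $\R^3$ only integer powers of $\tau$ occur, without logarithms, so $\nu=1$.

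\head{Corollary.} {\it In the situation of [B.03], suppose that $|f|\le C|x|^e$ on $X_\R$.
\begin{itemize}
\item[1)] If $e>3$, the map $A\mapsto\Gamma(A)$ is injective. If $e>2$, it is injective on chains contained in $\{f>0\}$, and on chains contained in $\{f<0\}$.
\item[2)] If $\partial A\subset\{0\}$, the compact cycle $\widehat\Gamma(A)$ is zero if and only if $(0,df(0))\notin\Sigma(A)$.
\end{itemize}}

\medskip
We return to the phase $F$ of Section 2, and fix $q$ and $\omega$. Write $Z=Z_1$. A line along which $Z$ really has a pole is either \emph{vertical}, of the form $\lambda=\lambda_0$, or \emph{oblique}, of the form
$$\mu+d\lambda+\kappa=0,\qquad d,\kappa\in\Q_{>0}.$$
We call $d$ the \emph{slope}. Only finitely many slopes occur. The density of a finite union of arithmetic progressions is its number of points per unit length.

\head{Proposition 1.} {\it Suppose that $Z$ has an oblique polar line. Let $\mu+d\lambda+\kappa=0$ be one of largest slope, and put $\lambda_j=-(j+\kappa)/d$ for $j\in\mathbb N$.
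\begin{itemize}
\item[(i)] We have $\nu(A,F)\ge d-\frac12$. If $\arg F$ is constant on $A$, then $\nu(A,F)\ge d$.
\item[(ii)] If the polar parts of $\int_AF^\lambda\Box$ are supported at $0$, the points $\lambda_j$ with $k(\lambda_j)=0$ have density at most $\frac12$.
\end{itemize}}

\head{Proof.} Let $p\ge1$ be the order of the pole along the line, and put
$$\Pi(\lambda)=\big[(\mu+d\lambda+\kappa)^pZ(\lambda,\mu)\big]_{\mu=-d\lambda-\kappa}.$$
This meromorphic function is not identically zero. The form $(\chi_L-\chi_1)\omega$ vanishes near $0$, so $Z_L-Z$ has only vertical polar lines. Hence $\Pi$ can be computed from any $Z_L$.

\smallskip\noindent{\it Growth.} The other lines (\ref{lines}) meet ours at points with $\lambda\in\frac1D\Z$, for some integer $D$. When $\lambda$ is at distance at least $\frac1{4D}$ from $\frac1D\Z$, we compute $\Pi(\lambda)$ by Cauchy's formula on a circle of fixed small radius in $\mu$. Taking $L$ proportional to $1+|\lambda|$ in (\ref{bound}) gives $|\Pi(\lambda)|\le Ce^{C|\lambda|}$.

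Taking $L$ fixed gives, on each line $\re\lambda\in\frac1{2D}+\frac1D\Z$,
$$|e^{-i\phi\lambda}\Pi(\lambda)|\le C(1+|\lambda|)^Ce^{\pi w|\im\lambda|}.$$
Here $(\phi,w)=(\frac\pi2,\frac12)$ in general, and $(\phi,w)=(\arg F,0)$ if $\arg F$ is constant.

\smallskip\noindent{\it Poles.} An oblique polar line with slope $d'<d$ meets ours at
$$\lambda=\frac{\kappa'-\kappa}{d-d'}\ge\frac{-\kappa}{d-d'} .$$
So in some left half-plane our line meets only vertical polar lines.

For $\lambda$ in a bounded set and $\re\mu$ large, $Z(\lambda,\mu)$ is the value of the current $\int_AF^\lambda\Box$ on the form $q^\mu\chi_1\omega$. This form is as differentiable, and as flat at $0$, as we wish. Therefore a vertical line $\lambda=\lambda_0$ has order $m\le k(\lambda_0)$. Under the hypothesis of (ii) there is no vertical polar line.

Near a point of our line with $\lambda=\lambda_0$ in that half-plane, we may thus write
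$$Z=\frac{H(\lambda,\mu)}{(\mu+d\lambda+\kappa)^p(\lambda-\lambda_0)^m},\qquad0\le m\le k(\lambda_0),$$
with $H$ holomorphic. So $\Pi$ has a pole of order at most $k(\lambda_0)$ at $\lambda_0$.

Suppose now that $\lambda_0=\lambda_j$. The form $q^j\chi_1\omega$ is smooth, so $Z(\cdot,j)$ has a pole of order at most $k(\lambda_j)$. If $m=k(\lambda_j)$, this forces $H(\lambda_j,j)=0$, because $p\ge1$. In every case, then, $\Pi$ has a pole of order at most $k(\lambda_j)-1$ at $\lambda_j$. A pole of order $-1$ means a zero.

\smallskip\noindent{\it Conclusion.} The function
$$e^{-i\phi\lambda}\,\Pi(\lambda)\prod_{r}\big(\sin\pi(\lambda-r)\big)^{k(r)}$$
is holomorphic in a left half-plane. It is of exponential type there, by the maximum principle on the omitted discs. It vanishes at the points $\lambda_j$, which have density $d$. On the boundary it is $O(e^{\pi b|\lambda|})$ for every $b>\nu+w$. Carlson's theorem (Lemma 2 of the Annex) gives $d\le\nu+w$, which is (i).

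In case (ii), $\Pi$ itself is holomorphic in a left half-plane and vanishes at those $\lambda_j$ with $k(\lambda_j)=0$. We apply Lemma 2 to $e^{-i\pi\lambda/2}\Pi$. \hfill$\blacksquare$

\head{Proof of Theorem 2.} Take $q=|x|^2$. Since $(0,0)\in\Sigma(A)$, Theorem 1 for the phase $q$ shows that $\int_Aq^\mu\Box$ has a pole $\mu_0$. The polar part is supported at $0$, so it is non-zero on $\chi_1\omega$ for some polynomial form $\omega$.

For this $\omega$, the function $Z(0,\mu)$ has a pole at $\mu_0$. Vertical polar lines lie in $\re\lambda<0$, so an oblique one passes through $(0,\mu_0)$. The inequality $|f|\le Cq^{e/2}$ gives $a\ge eb/2$ for all $(a,b)\in\mathcal P$. So every slope is at least $e/2$, and Proposition 1 (i) applies. \hfill$\blacksquare$

\head{Proof of the Corollary.} In [B.03] the argument of a negative number is $-\pi$. The current considered there is therefore ours for the phase $-f$, up to the factor $e^{-i\pi\lambda}$.

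By the corollaries of Theorems 1 and 1 bis of [B.03], if $\Gamma(A)=0$ then its only poles are simple and lie at integers. So $\nu\le1$. Every non-zero $A$ has $0\in\bar A$, and 1) follows from Theorem 2. By the corollary of Theorem 2 of [B.03], $\widehat\Gamma(A)=0$ if and only if there is no pole. So 2) follows from Theorem 1. \hfill$\blacksquare$

\section{The case of an isolated zero}

In this section $A=\R^n$ with $n\ge2$, and
$$F=P+iG,\qquad G=\sum_jc_jx_j^m .$$
Here $P$ is a real polynomial, $m$ is even and $c_j>0$. We assume that $F(0)=0$ and that $0$ is an isolated critical point of $F$ in $\C^n$. Since $F$ has no other real zero, the polar parts of $\int F^\lambda\Box$ are supported at $0$.

Choose a Milnor representative $X=\{|z|<\rho,\ |F|<\eta\}$ with $\rho\le1$, and a real ball $D\subset X$ centred at $0$. On $\partial D$ we have $\im F\ge t_0$ for some $t_0\in\,]0,\eta/2]$. So $D$ is a cycle of $X$ relative to $\{\im F\ge t_0\}$. Its boundary defines a horizontal family $\delta(t)$ of integral homology classes of the Milnor fibres.

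For an entire function $g$, put $|g|_R=\sup_{|z|\le R}|g|$. By [M.74] (see also [AGV], Chapters 10 and 11),
\begin{equation}\label{malg}
\int_De^{i\tau F}g\,dx=\int_0^{t_0}e^{-\tau t}J_g(t)\,dt+O\big(e^{-t_0\tau}|g|_1\big),\qquad J_g(t)=i\int_{\delta(it)}\frac{g\,dz}{dF}.
\end{equation}
The remainder is the integral of $e^{i\tau F}g\,dz$ over a fixed chain in $\{\im F\ge t_0\}$, so it is uniform in $g$. Moreover
\begin{equation}\label{nils}
J_g(t)=\sum_{r,k}t^{r-1}(\log t)^kH_{r,k}(t),
\end{equation}
where the sum is finite, $r\in\,]0,1]\cap\Q$, and the $H_{r,k}$ are holomorphic for $|t|<\eta$. These functions are recovered linearly from finitely many determinations of $J_g$. Hence $|H_{r,k}|\le C|g|_1$ for $|t|\le\eta/2$. The exponents are the $\alpha$ for which some $J_g$ contains a term $t^{\alpha-1}(\log t)^k$.

\head{Proposition 2.} {\it The set of exponents is not empty. Suppose that its least element $\alpha(F)$ is greater than $\frac{n-1}2$.
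\begin{itemize}
\item[(i)] There is an integer $h\ge2$ such that $\alpha(F)=\frac{n-1}2+\frac1h$.
\item[(ii)] Let $\theta<m-1$, and suppose that $|\nabla F(x)|=O(|x|^\theta)$ along a sequence of non-zero real points tending to $0$. Then $h\ge\theta+1$.
\end{itemize}}

\head{Proof.}

\smallskip\noindent{\it a) A family of amplitudes.} For real $x_0$ inside $D$ and $\varepsilon>0$, put $\xi=\nabla F(x_0)$ and
\begin{equation}\label{amp}
g(z)=\exp\Big(\tau\big[-iF(x_0)-i\xi\cdot(z-x_0)-\varepsilon(z-x_0)^2\big]\Big).
\end{equation}
Then $e^{i\tau F}g=e^{i\tau\Phi}$, where $\Phi(x_0)=0$ and $d\Phi(x_0)=0$. As $G$ is convex, $\im\Phi\ge\varepsilon|x-x_0|^2$ on $\R^n$. The method of stationary phase ([H\"o], Theorem 7.7.5) gives
\begin{equation}\label{stat}
\int_De^{i\tau F}g\,dx\sim c\,\tau^{-n/2},\qquad c\ne0 .
\end{equation}
Take $x_0=0$ and $\varepsilon<t_0$. The remainder in (\ref{malg}) is then exponentially small. So the $J_g$ are not all zero. Hence $\delta\ne0$ and there are exponents.

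\smallskip\noindent{\it b) Proof of (i).} Let $E$ be the set of eigenvalues of the monodromy for which $\delta$ has a non-zero spectral component. It consists of roots of unity. It is stable under $\mathrm{Gal}(\bar\Q/\Q)$, since $\delta$ and the monodromy are rational. Every exponent $\alpha$ satisfies $e^{2i\pi\alpha}\in E$.

Write an element of $E$ as $e^{2i\pi\alpha}$ with $\alpha=\frac{n-1}2+r$ and $0\le r<1$. By Lemma 3 of the Annex, either $\alpha$ or $n-1-\alpha=\frac{n-1}2-r$ is an exponent. The second is excluded by hypothesis. So $\alpha$ is an exponent, and $r>0$.

The numbers $e^{2i\pi r}$ thus form a Galois stable set of roots of unity different from $1$. Let $h$ be the largest of their orders. The least value of $r$ is $\frac1h$ and the greatest is $1-\frac1h$. This proves (i). It also shows that, modulo $\Z$, the poles avoid an open arc of length $2/h$.

\smallskip\noindent{\it c) The largest slope is at most $h/2$.} Let $\omega$ be one of $dx,\,x_1dx,\dots,x_ndx$. The value of a polar coefficient of $\int F^\lambda\Box$ on $q^j\chi_1\omega$ is a polynomial in $q$. There are countably many such polynomials. Choose a positive definite $q$ outside the zero sets of those which are not identically zero.

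The $j$-th powers of quadratic forms span the homogeneous polynomials of degree $2j$. So one at least of the $n+1$ functions $Z$ has a polar line. All polar lines are oblique. Let $d$ be the largest slope which occurs for these functions, and write $d=a/b$ in lowest terms.

The points $\lambda_j$ of Proposition 1 fill $a$ equally spaced classes modulo $\Z$, each with density $1/b$. At least $\lceil2a/h\rceil-1$ of these classes lie in the arc found in b). By Proposition 1 (ii),
$$\frac{2a}h\le\Big\lfloor\frac b2\Big\rfloor+1\le b .$$
Hence $h\ge e$, where $e=\max(2d,2)$.

\smallskip\noindent{\it d) The cycle $\delta(it)$ is carried by a ball of radius $Ct^{1/e}$.} The poles of $Z(\cdot,j)$ satisfy $\lambda\le-j/d$. By the choice of $q$, every exponent of the amplitude $z^\gamma$ is therefore at least $(|\gamma|-1)/e$. Apply Schwarz' lemma to the functions $H_{r,k}$ in (\ref{nils}). There is $c>0$ such that, for $0<t\le t_0$,
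$$|J_{z^\gamma}(t)|\le Ct^{c-1}\big(2t/\eta\big)^{\max(|\gamma|-1-e,\,0)/e}.$$
Now expand $g$ in its Taylor series and use Cauchy's inequalities. With $C_2=2\sqrt n\,(2/\eta)^{1/e}$ we obtain
\begin{equation}\label{carr}
|J_g(t)|\le Ct^{c-1}R^{-1-e}\,|g|_R\qquad\text{for }\ C_2t^{1/e}\le R\le2\sqrt n .
\end{equation}

\smallskip\noindent{\it e) Proof of (ii).} It remains to show that $e\ge\theta+1$. Otherwise choose $\theta'$ with $e-1<\theta'<\theta$. Let $x_0$ be a point of the given sequence, and take $\varepsilon=|x_0|^{\theta'-1}$ in (\ref{amp}). As $x_0\to0$ we have
$$\varepsilon\to0,\qquad|\xi|=o(\varepsilon|x_0|),\qquad G(x_0)=o(\varepsilon|x_0|^2).$$
For $|z|\le|x_0|/4$ we have $\re(z-x_0)^2\ge\frac7{16}|x_0|^2$. So, for $x_0$ small enough,
$$|g|_{|x_0|/4}\le e^{-\varepsilon|x_0|^2\tau/4},\qquad|g|_R\le e^{C\varepsilon R^2\tau}\quad(R\ge|x_0|/4),$$
with $C$ independent of $x_0$.

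Use (\ref{carr}) with $R=\max(|x_0|/4,\,C_2t^{1/e})$. Where $R=|x_0|/4$, the integrand in (\ref{malg}) is exponentially small in $\tau$. Elsewhere $t\ge c|x_0|^e$ and, since $e\ge2$,
$$\varepsilon R^2\le C|x_0|^{\theta'+1-e}R^e=o(t).$$
So $e^{-\tau t}|g|_R\le e^{-\tau t/2}$ there. The remainder in (\ref{malg}) is exponentially small as well, because $\varepsilon\to0$.

For one fixed small $x_0$, the integral (\ref{malg}) therefore decreases exponentially as $\tau\to\infty$. This contradicts (\ref{stat}). \hfill$\blacksquare$

\section{The case of a smooth phase}

Let $f$ be a real $C^\infty$ function with a critical point at $0\in\R^n$, and let $A=\R^n$. Let $\alpha(f)$ be the supremum of the $\alpha$ such that $I_\varphi(\tau)=O(\tau^{-\alpha})$ for all $\varphi$ supported in some neighbourhood of $0$. The \emph{oscillation index} is $-\alpha(f)$. The \emph{singular index} and the \emph{{\L}ojasiewicz exponent} are
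$$\sigma(f)=\frac n2-\alpha(f),\qquad\mathcal L=\inf\{\theta:\ |\nabla f(x)|\ge|x|^\theta\text{ near }0\}\in[1,\infty].$$

\head{Theorem 3.} {\it Either $\sigma(f)\ge\frac12$, or
$$\sigma(f)=\frac12-\frac1h\qquad\text{for an integer }h\ge\mathcal L+1 .$$
In all cases, therefore,
$$\alpha(f)\le\frac{n-1}2+\frac1{\mathcal L+1}.$$}

\head{Remarks.}
\begin{itemize}
\item[1)] For $f=x_1^h\pm x_2^2\pm\dots\pm x_n^2$ we have $\mathcal L=h-1$, and equality holds.
\item[2)] There is no gap above $\frac12$, and a large corank does not force the index away from $\frac12$. Take $f=x|y|^2+x^k$ with $y\in\R^p$, where $p\ge3$ is odd and $k\ge4$ is even. This function is quasi-homogeneous, with an isolated real critical point of corank $p+1$. Put $s=1-p/2$. The coefficient of the first possible term is a non-zero multiple of
$$\int_\R e^{ix^k}(x+i0)^{s-1}dx=\tfrac1k\,\Gamma(s/k)\,e^{i\pi s/2k}(1-e^{i\pi s})\neq0 .$$
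Hence $\sigma=\frac12+\frac{p-2}{2k}$.
\end{itemize}

\head{Corollary.} {\it
\begin{itemize}
\item[1)] Arnold's inequality $\sigma\ge\frac12$ holds whenever $\mathcal L=\infty$. In particular it holds at every non-isolated real critical point.
\item[2)] If $f=f_1(x')+f_2(x'')$, where $x'$ has at least one coordinate and $f_1$ vanishes to order at least $m\ge2$, then $\sigma\ge\frac12-\frac1m$.
\item[3)] A $C^\infty$ map between manifolds is a submersion if and only if the direct image of every smooth compactly supported density is smooth.
\end{itemize}}

\medskip\noindent By transposition, 3) is the converse of the theorem that distributions can be pulled back by submersions ([H\"o], Theorem 6.1.2).

\head{Proof of Theorem 3.} Assume that $f(0)=0$ and $\alpha(f)>\frac{n-1}2$. Fix $\alpha$ strictly between these two numbers. By the Banach--Steinhaus theorem there are a ball and an integer $M$ such that
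\begin{equation}\label{bs}
|I_\varphi(\tau)|\le C\tau^{-\alpha}\|\varphi\|_{C^M}\qquad(\tau\ge1)
\end{equation}
for all $\varphi$ supported in the ball.

Suppose first that $n=1$. If $f$ is flat, an amplitude $\varphi(\tau^\varepsilon x)$ with small $\varepsilon$ contradicts (\ref{bs}). If $f$ vanishes to finite order $h$, then $\alpha(f)=1/h$ and $\mathcal L=h-1$. So let $n\ge2$.

\smallskip\noindent{\it a) Approximation.} For even $m>M$, let $P_m$ be the Taylor polynomial of $f$ of order $m$. Put
$$F_m=P_m+iG,\qquad G=\sum_jc_jx_j^m .$$
We can choose $c_j>0$ so that $F_m$ has finitely many complex critical points. Indeed, consider the torus on which exactly the coordinates $z_j$ with $j\in J$ are non-zero. A critical point there satisfies $c_j=i\,\partial_jP_m(z)/(mz_j^{m-1})$ for $j\in J$. These formulas define a rational map between spaces of the same dimension, and its generic fibre is finite.

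Write $e^{i\tau F_m}=e^{i\tau f}e^{\tau S}$ with $S=i(P_m-f)-G$. We have $\re S\le-c|x|^m$ and $|\partial^\gamma S|\le C|x|^{m-|\gamma|}$ for $|\gamma|\le M$. So the $C^M$ norm of $e^{\tau S}$ on the ball is $O(\tau^{M/m})$. By (\ref{bs}),
$$\alpha(F_m)\ge\alpha-M/m .$$
For large $m$, Proposition 2 applies and gives $\alpha(F_m)=\frac{n-1}2+\frac1{h_m}$.

\smallskip\noindent{\it b) The inequality.} Let $\theta<\mathcal L$ and $m>\theta+1$. Along some sequence tending to $0$ we have $|\nabla f|\le|x|^\theta$, hence $|\nabla F_m|=O(|x|^\theta)$. Proposition 2 gives $h_m\ge\theta+1$. Letting $m\to\infty$, we find
$$0<\alpha-\frac{n-1}2\le\frac1{\theta+1}.$$
So $\mathcal L<\infty$, and $h_m\ge\mathcal L+1$ for all large $m$.

\smallskip\noindent{\it c) The exact value.} Fix $\theta>\mathcal L$, and put $\varepsilon=1/(4\theta)$. For large $m$, both $|\nabla f|$ and $|\nabla F_m|$ are at least $c|x|^\theta$ near $0$. Cut the amplitude smoothly at $|x|\approx\tau^{-\varepsilon}$.

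For either phase, each integration by parts in the outer part gains a factor $\tau^{-1+2\theta\varepsilon}=\tau^{-1/2}$. So the outer part decreases rapidly. In the inner part, $|e^{i\tau f}-e^{i\tau F_m}|\le C\tau^{1-\varepsilon m}$.

For large $m$ the two oscillating integrals therefore differ by $O(\tau^{-n})$. Since $\alpha(F_m)\le n/2$, it follows that $\alpha(f)=\alpha(F_m)$. We take $h=h_m$. \hfill$\blacksquare$

\head{Proof of the Corollary.} Assertion 1) is immediate. In 2), restriction to $x''=0$ gives $\mathcal L\ge m-1$.

In 3), a submersion has the stated property by Fubini's theorem. Suppose that $\pi$ is not a submersion at $x$. In local coordinates, there is $\eta\ne0$ such that $\eta\cdot\pi$ has a critical point at $x$. By Theorem 3, for some density supported near $x$, the Fourier transform of its direct image does not decrease rapidly along $\R\eta$. That direct image is not smooth. \hfill$\blacksquare$

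\section{Annex}

We collect here the two classical results used above, in the forms we need.

\head{Lemma 2 (Carlson).} {\it Let $H$ be holomorphic and of exponential type in a closed left half-plane, and $O(e^{\pi b|\lambda|})$ on its boundary. Consider finitely many disjoint real arithmetic progressions which do not meet the boundary and have total density greater than $b$. If $H$ vanishes at all their points in the half-plane, then $H\equiv0$.}

\head{Proof.} Divide $H$ by the product of the sine functions whose zeros are these progressions. The quotient is holomorphic and of exponential type in the half-plane, and it decreases exponentially along the boundary. Such a function is zero ([T.39], \S5.8). \hfill$\blacksquare$

\medskip
Now let $F$ be a holomorphic germ with an isolated critical point at $0\in\C^n$, where $n\ge2$. Let $H$ be the cohomology of degree $n-1$ of its Milnor fibre, and let $\mathcal N$ be the logarithm of the unipotent part of the monodromy. For a holomorphic $n$-form $\omega$, the class of $\omega/dF$ in the fibre over $t$ has an expansion
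$$\sum_{\alpha>0}t^{\alpha-1}\exp\Big(-\frac{\log t}{2i\pi}\,\mathcal N\Big)A_\alpha(\omega),\qquad A_\alpha(\omega)\in H_\alpha .$$
Here $H_\alpha$ is the spectral subspace for the eigenvalue $e^{-2i\pi\alpha}$.

For $p=\lfloor n-\alpha\rfloor$, let $\mathcal F^pH_\alpha$ be spanned by the $A_\alpha(\omega)$ for those $\omega$ whose expansion has no earlier term. Let $W$ be the weight filtration of $\mathcal N$ on $H_\alpha$. It is centred at $w=n-1$ if $\alpha\notin\Z$, and at $w=n$ if $\alpha\in\Z$. Varchenko's theorem states that $\mathcal F$ and $W$ define a mixed Hodge structure on $H$ ([V.82]; [AGV], Chapter 13).

\head{Lemma 3.} {\it Let $\delta$ be a real homology class of the Milnor fibre which does not vanish on $H_\alpha$. Then some period $\int_{\delta(t)}\omega/dF$ contains a term $t^{\beta-1}(\log t)^k$ with $\beta=\alpha$ or $\beta=n-1-\alpha$.}

\head{Proof.} Put $p=\lfloor n-\alpha\rfloor$ and $p'=\lfloor1+\alpha\rfloor$. Then $p+p'=w+1$ in both cases. Suppose that neither kind of term occurs. Then $\delta$ vanishes on $\mathcal N^k\mathcal F^pH_\alpha$ and on $\mathcal N^k\mathcal F^{p'}H_{-\alpha}$ for all $k$. Since $\delta$ and $\mathcal N$ are real, $\delta$ vanishes on $\mathcal N^kS$ for all $k$, where
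$$S=\mathcal F^pH_\alpha+\overline{\mathcal F^{p'}H_{-\alpha}}\ \subset\ H_\alpha .$$
In a pure Hodge structure of weight $l\ge w$, the sum $\mathcal F^p+\overline{\mathcal F^{p'}}$ is the whole space. Descending along the weight filtration, we get $S+W_{w-1}H_\alpha=H_\alpha$.

But $W_{w-1}H_\alpha\subset\mathcal NH_\alpha$, and $\mathcal N$ is nilpotent. So $\sum_k\mathcal N^kS=H_\alpha$. Thus $\delta$ vanishes on $H_\alpha$, a contradiction. \hfill$\blacksquare$

\section*{References}

\begin{itemize}
\item[] [AC.75] A'Campo, N. {\it La fonction z\^eta d'une monodromie.} Comment. Math. Helv. 50 (1975), 233--248.
\item[] [An.92] Andronikof, E. {\it On the $C^\infty$-singularities of regular holonomic distributions.} Ann. Inst. Fourier 42 (1992), 695--705.
\item[] [Ar.73] Arnold, V. I. {\it Remarks on the stationary phase method and Coxeter numbers.} Russian Math. Surveys 28:5 (1973), 19--48.
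\item[] [Ar.74] Arnold, V. I. {\it Critical points of smooth functions.} Proc. Intern. Congress of Mathematicians, Vancouver 1974, vol. 1, 19--39.
\item[] [AGV] Arnold, V. I., Gusein-Zade, S. M. and Varchenko, A. N. {\it Singularities of Differentiable Maps,} vol. II. Birkh\"auser, 1988.
\item[] [B.03] Barlet, D. {\it Singularit\'es r\'eelles isol\'ees et d\'eveloppements asymptotiques d'int\'egrales oscillantes.} arXiv:math/0304008 (2003).
\item[] [H.64] Hironaka, H. {\it Resolution of singularities of an algebraic variety over a field of characteristic zero.} Ann. of Math. 79 (1964), 109--326.
\item[] [H\"o] H\"ormander, L. {\it The Analysis of Linear Partial Differential Operators I.} Second edition, Springer, 1990.
\item[] [J.02] Jeddi, A. {\it Preuve d'une conjecture de Palamodov.} Topology 41 (2002), 271--306.
\item[] [JQ.70] Jeanquartier, P. {\it D\'eveloppement asymptotique de la distribution de Dirac attach\'ee \`a une fonction analytique.} C. R. Acad. Sci. Paris 271 (1970), 1159--1161.
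\item[] [K.88] Kaneko, A. {\it Introduction to Hyperfunctions.} Kluwer, 1988.
\item[] [KS.25] Kim, I.-K. and Saito, M. {\it Subtlety of oscillation indices of oscillatory integrals of real analytic functions.} arXiv:2511.16257 (2025).
\item[] [M.74] Malgrange, B. {\it Int\'egrales asymptotiques et monodromie.} Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 405--430.
\item[] [Ma.02] Martinez, A. {\it An Introduction to Semiclassical and Microlocal Analysis.} Springer, 2002.
\item[] [P.86] Palamodov, V. P. {\it Asymptotic expansions of integrals in complex and real regions.} Math. USSR Sbornik 55 (1986), 207--236.
\item[] [T.39] Titchmarsh, E. C. {\it The Theory of Functions.} Second edition, Oxford, 1939.
\item[] [V.76] Varchenko, A. N. {\it Newton polyhedra and estimation of oscillating integrals.} Funct. Anal. Appl. 10 (1976), 175--196.
\item[] [V.82] Varchenko, A. N. {\it Asymptotic Hodge structure in the vanishing cohomology.} Math. USSR Izvestiya 18 (1982), 469--512.
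\item[] [Z.12] Zworski, M. {\it Semiclassical Analysis.} Amer. Math. Soc., 2012.
\end{itemize}

\end{document}
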